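\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hmargin=30mm,vmargin=35mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\TRR}{TRR}
\DeclareMathOperator{\TCR}{TCR}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\tel}{tel}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
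\newcommand{\Bdi}{B^{\mathrm{di}}}
\newcommand{\ER}{E\mathcal{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}

\title[Real cyclic homology without connectivity estimates]{Real topological cyclic homology of spherical group rings without connectivity estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H{\o}genhaven's computation of the real topological Hochschild and cyclic homology of spherical group rings. A retraction and a rotation show that B\"okstedt's model agrees with the suspension spectrum of the dihedral bar construction at every finite subgroup of $O(2)$, and that its point-set fixed points are the derived ones. The real topological cyclic homology is then read off from a strict splitting of the tower of fixed points. We also determine when the circle transfer describes the resulting homotopy limit after $p$-completion. It does so for $p=2$ and for the sphere spectrum, but not for all groups at odd primes.
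\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short proof of the main results of H{\o}genhaven \cite{H}. They describe the real topological Hochschild and cyclic homology of a spherical group ring $\Sph[\Gamma]$ whose anti-involution comes from inversion in $\Gamma$, and they lift the calculation of B\"okstedt, Hsiang and Madsen \cite[\S5]{BHM} to genuine $G$-spectra, where $G=\operatorname{Gal}(\C/\mathbb{R})$.

Hesselholt and Madsen \cite{HM} built real topological Hochschild homology from B\"okstedt's homotopy colimits over finite sets and injections \cite{Bo}. Much of the work in \cite{H} goes into controlling these colimits. Connectivity estimates give a dihedral version of Dotto's approximation lemma \cite[\S4.3]{Do}, then fibrancy, then cyclotomicity. The group ring requires one more estimate and an induction along isotropy separation sequences. Later work opens a second route. The comparison theorems of \cite{DMPR,DMPSW,AKGH} relate B\"okstedt's model to the bar construction on a flat ring spectrum. Quigley and Shah \cite{QS} remark that the calculation of $\TCR$ can be recovered from their real form of the Nikolaus--Scholze theory \cite{NS}, which rests on a dihedral Tate orbit lemma. The geometric fixed points of $\TCR$ were computed by Dotto, Moi and Patchkoria \cite{DMP}. Our proof uses none of these results, and takes only definitions from \cite{H}.

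Section 1 recalls B\"okstedt's model and proves one lemma comparing its homotopy colimits with a telescope. A retraction shows that the comparison is injective on homotopy groups, and a rotation shows that it is surjective. Both are equivariant, so the lemma treats all finite subgroups, and both point-set and derived fixed points, at once. It replaces the whole chain of estimates and the induction just described. The comparison with a telescope goes back to B\"okstedt and was developed in \cite{Sh} and \cite[\S1.2]{DMPR}. The two-sided shift that we use is Dotto's \cite[\S4.3]{Do}. The rotation is the usual reason why orthogonal spectra are semistable.

Section 2 sets up a model of the derived fixed points on which restriction, Frobenius and tom Dieck's section \cite{tD} satisfy their relations strictly, and Section 3 reads off $\TCR$. The plan of splitting the tower and writing Frobenius as a triangular matrix is that of \cite[\S5]{BHM}, \cite[\S4.4]{Ma} and \cite[\S4]{H}. The strict relations are what make it short. Section 4 proves the three theorems below, and the appendix states the standard facts that we quote.

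Let $Y=\Bdi\Gamma$ be the dihedral bar construction. Let $X=\Sigma^\infty Y_+$ be its suspension $O(2)$-spectrum, or the underlying $G$-spectrum, according to context. We omit the anti-involution from the notation.

\begin{bigthm}\label{A}
For a topological group $\Gamma$ there is a map of orthogonal $O(2)$-spectra
\[ i\colon \Sigma^\infty\Bdi\Gamma_+\to\THR(\Sph[\Gamma]) \]
that is compatible with the cyclotomic structures and is an isomorphism on $\pi_*^K$ for every finite subgroup $K<O(2)$.
\end{bigthm}

In \cite{H} this is stated for $K=C_{p^n}$ and $K=D_{p^n}$. Now fix a prime $p$. Put $\ER=S(\C^\infty)$, and write $\sH_n$ for the derived fixed point $G$-spectrum $(\ER_+\wedge X)^{C_{p^n}}$. Inclusions of fixed points and the collapse $c$ of $\ER$ give a map
\[ \tau\colon\holim_{n\geq1}\sH_n\xrightarrow{\ \mathrm{pr}_1\ }\sH_1\xrightarrow{\ \mathrm{incl}\ }\ER_+\wedge X\xrightarrow{\ c\ }X. \]
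The $p$-fold repetition map $Y\cong Y^{C_p}\subset Y$ induces a $G$-map $\Delta\colon X\to X$. Its homotopy equalizer with the identity lies in a distinguished triangle
\[ X^{\Delta=\id}\to X\xrightarrow{\ \Delta-\id\ }X\xrightarrow{\ \partial\ }\Sigma X^{\Delta=\id}. \]
The map $\partial$ is written $\Sigma(\iota)\circ\varepsilon^{-1}$ in \cite{H}.

\begin{bigthm}\label{B}
There is an equivalence of $G$-spectra $\TRR(\Sph[\Gamma];p)\simeq X\times\prod_{n\geq1}\sH_n$. The inclusion of $X$ and the projection away from $X$ induce the maps $I$ and $P$ of a distinguished triangle in the $G$-stable homotopy category
\[ X^{\Delta=\id}\xrightarrow{\ I\ }\TCR(\Sph[\Gamma];p)\xrightarrow{\ P\ }\holim_{n\geq1}\sH_n\xrightarrow{\ -\partial\circ\tau\ }\Sigma X^{\Delta=\id}. \]
\end{bigthm}

Let $\Sigma^{1,1}$ be suspension by the sign representation, let $G$ act on $\mathbb{P}^\infty(\C)$ by conjugation, and let $\Sigma^{1,1}\mathbb{P}^\infty_{-1}(\C)$ be the homotopy fiber of the circle transfer $\Sigma^{1,1}\Sigma^\infty\mathbb{P}^\infty(\C)_+\to\Sph$.

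\begin{bigthm}\label{C}
For every prime $p$, the $G$-spectra $\TCR(\Sph;p)$ and $\Sigma^{1,1}\mathbb{P}^\infty_{-1}(\C)\vee\Sph$ are equivalent after $p$-completion.
\end{bigthm}

In \cite{H}, Theorem \ref{C} is deduced from the assertion that the circle transfer identifies $\holim\sH_n$ after $p$-completion for every $\Gamma$. At odd primes this needs a hypothesis, which holds for the trivial group and fails for the group of order two. Theorem \ref{transfer} gives the exact condition.

\medskip
\noindent\textbf{Conventions.} We write $O(2)=\T\rtimes G$ with $\T$ the unit circle and $G=\{1,\omega\}$, and $D_r=C_r\rtimes G$. The representation $\C(m)$ is $\C$ with $z\in\T$ acting by $z^m$ and $\omega$ by conjugation. Spaces are compactly generated weak Hausdorff, homotopy colimits are the based Bousfield--Kan ones, and homotopy limits are derived. Topological groups are well-pointed. This is tacit in \cite{H}, whose proofs pass from simplicial degrees to realizations, and it is explicit in \cite{DMPR,DMP}. We use it only for the same passage, in Lemma \ref{realization}. For any other group one derives the realizations by replacing $\Gamma$ with $|\mathrm{Sing}\,\Gamma|$.

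\section{Real topological Hochschild homology}

Let $\mathcal{I}$ be the category of the sets $\{1,\dots,a\}$, $a\geq0$, and injections. For a finite nonempty set $F\subset\T$ and $j\in\mathcal{I}^F$, let $W_j$ be the inner product space with orthonormal basis the pairs $(z,b)$, where $z\in F$ and $1\leq b\leq j_z$. Morphisms of $\mathcal{I}^F$ induce isometric embeddings. For a based space $A$ and an inner product space $W$, define an orthogonal spectrum by
\[ \Lambda(W;A)(V)=\Map(S^W,\,S^W\wedge A\wedge S^V). \]
By suspension and conjugation it is a continuous functor of $W$ with respect to isometric embeddings, and $\Lambda(0;A)=\Sigma^\infty A$.

The space $Y$ is the realization of the dihedral space $F\mapsto\Gamma^F$. Since $\Sph[\Gamma]_a=\Gamma_+\wedge S^a$, the spectrum $\THR=\THR(\Sph[\Gamma])$ of \cite[\S1, \S2.2]{H} is the realization of the dihedral spectrum
\[ \THR[F]=\hocolim_{j\in\mathcal{I}^F}\Lambda(W_j;\Gamma^F_+). \]
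Faces concatenate adjacent sets and multiply adjacent group elements. Degeneracies insert $0\in\mathcal{I}$ and $1\in\Gamma$. An element $t\in O(2)$ moves the data at $z$ to $tz$ and acts on mapping spaces by conjugation. If $t$ is a reflection, it also reverses each set $\{1,\dots,j_z\}$ and inverts each group element. The inclusions $\Sigma^\infty\Gamma^F_+\to\THR[F]$ of the vertex $j=0$ respect all of this, and their realization is the map $i\colon X\to\THR$.

\subsection{Fixed points}

Let $N$ be a normal subgroup of a finite group $K$, and let $E$ be an orthogonal $K$-spectrum with point-set fixed points $E^N$. The group $\pi_*^{K/N}(E^N)$ is defined by the same colimit as $\pi_*^K(E)$, except that one uses only representations on which $N$ acts trivially. This gives a natural map
\[ \theta\colon\pi_*^{K/N}(E^N)\to\pi_*^K(E), \]
which is an isomorphism if $E$ is an $\Omega$-spectrum. Fixed points commute with cones and telescopes. So by \ref{stable} each functor $E\mapsto\pi_*^{K/N}(E^N)$ is a homology theory: it is invariant under $K$-homotopies and level equivalences, has long exact sequences, and commutes with telescopes. The case $N=1$ is $\pi_*^K$.

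\begin{lemma}\label{realization}
Let $K\leq D_r$, let $h$ be one of these homology theories, and let $F_k$ be the set of $2r(k+1)$-th roots of unity. There are convergent spectral sequences, compatible with $i$ and $\theta$,
\[ E^1_{k,*}=h_*(\Sigma^\infty\Gamma^{F_k}_+)\Longrightarrow h_*(X),\qquad E^1_{k,*}=h_*(\THR[F_k])\Longrightarrow h_*(\THR). \]
\end{lemma}

\begin{proof}
Subdivide as in \ref{subdivision}. It suffices to see that the degeneracies are levelwise equivariant cofibrations, for then we may pass to the fat realization and filter it by skeleta. A degeneracy inserts a free orbit. On group elements it is therefore the product of $\Gamma^{F_k}$ with $\{1\}\subset\Gamma^{D_r}$, which is an equivariant cofibration because $\Gamma$ is well-pointed. Smashing with a representation sphere preserves this property. So does $\Map(S^W,-)$: compose with the deformation of the pair, and take the maximum of its Urysohn function over $S^W$. Finally, $\mathcal{I}^{F_k}\to\mathcal{I}^{F_{k+1}}$ is an inclusion of categories, so the map of homotopy colimits is a cofibration.
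\end{proof}

\subsection{The approximation lemma}

\begin{lemma}\label{approx}
Let $K<O(2)$ be finite, let $F\subset\T$ be finite, nonempty and $K$-invariant, and let $A$ be a well-pointed $K$-space. Put $E=\hocolim_{j\in\mathcal{I}^F}\Lambda(W_j;A)$. Then for every normal subgroup $N$ of $K$ both maps
\[ \pi_*^K(\Sigma^\infty A)\longrightarrow\pi_*^K(E)\xleftarrow{\ \theta\ }\pi_*^{K/N}(E^N) \]
are isomorphisms.
\end{lemma}

\begin{proof}
Write $J=\mathcal{I}^F$ and $\Lambda(W)=\Lambda(W;A)$. Let $s\colon J\to J$ add a new first and a new last element to every $j_z$, and let $\id\Rightarrow s$ be the middle inclusion. Both are $K$-equivariant. Naturally and equivariantly we have $W_{sj}=W_j\oplus U$, where $U$ is spanned by the new elements. The group $K$ permutes these freely, since a nontrivial rotation moves every $z$ and a reflection exchanges first and last. Hence $U$ contains the regular representation of $K$. Put
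\[ E_k=\hocolim_{j\in J}\Lambda(W_j\oplus U^k),\qquad E_\infty=\tel_kE_k,\qquad Q=\tel_k\Lambda(U^k), \]
so that $E_0=E$, and the vertex $j=0$ gives a map $Q\to E_\infty$. We claim that
\begin{equation}\label{zigzag}
h(E)\longrightarrow h(E_\infty)\longleftarrow h(Q)
\end{equation}
are isomorphisms for each of the homology theories $h$ above. This proves the lemma. Indeed, the two maps $\Sigma^\infty A\to E_\infty$ agree, and by \ref{stable} the map $\Sigma^\infty A\to Q$ is a $\pi_*$-isomorphism to an $\Omega$-spectrum.

\emph{The right map is an isomorphism.} We have $E_\infty=\hocolim_j\tel_k\Lambda(W_j\oplus U^k)$. Let $L\leq K$. For $j\in J^L$ the morphism $0\to j$ induces a level $L$-equivalence $Q\to\tel_k\Lambda(W_j\oplus U^k)$, by \ref{stable}. The category $J^L$ has the initial object $0$, so it is contractible. By \ref{hocolim}, the map $Q\to E_\infty$ is a level equivalence.

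\emph{The left map is injective.} Since $W_j\oplus U^k=W_{s^kj}$, the functor $s^k$ induces a map $E_k\to E$. The transformation $\id\Rightarrow s^k$ gives a $K$-homotopy from the identity to the composite $E\to E_k\to E$, by \ref{hocolim}. Thus $h(E)$ injects into every $h(E_k)$, and hence into their colimit $h(E_\infty)$.

\emph{The left map is surjective.} By the first step, every class in $h(E_\infty)$ comes from $h(\Lambda(U^k))$ for some $k$, through the inclusion $\alpha\colon\Lambda(U^k)\to E_k$ of the vertex $0$. The object $m=s^k0$ is fixed by $K$ and has $W_m=U^k$, so its vertex gives a second map $\beta\colon\Lambda(U^k)\to E\to E_k$. Now $\beta$ is the composite
\[ \Lambda(U^k)\to\Lambda(U^k\oplus U^k)=\Lambda(W_m\oplus U^k)\to E_k \]
induced by the inclusion of the first summand. Sliding along the fixed edge $0\to m$ deforms $\alpha$ to the same composite for the second summand. The equivariant isometries $w\mapsto(w\cos t,\,w\sin t)$ join the two inclusions. So $\alpha$ is $K$-homotopic to $\beta$, which factors through $E$.
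\end{proof}

\section{The cyclotomic structure}

Let $\rho_r\colon O(2)\to O(2)/C_r$ be the $r$-th root isomorphism. A cyclotomic structure on an orthogonal $O(2)$-spectrum $E$ is specified by $O(2)$-maps
\begin{equation}\label{cyc}
\rho_r^*\big(E(V)^{C_r}\big)\to E\big(\rho_r^*V^{C_r}\big)
\end{equation}
that are compatible with isometries and suspension. We need only the definition of these maps \cite[\S2.3]{H}. For $X$ they are induced by the inverse of the homeomorphism $Y\to\rho_r^*Y^{C_r}$ that repeats a configuration of group elements $r$ times around the circle. For $\THR$, a $C_r$-fixed point of $\THR(V)$ consists of $C_r$-invariant indexing data and a $C_r$-map $S^{W_j}\to S^{W_j}\wedge\Gamma^F_+\wedge S^V$. Restricting this map to fixed points gives a map of the same kind for $F/C_r\subset\T/C_r\cong\T$ and $V^{C_r}$, and this defines \eqref{cyc}. At $j=0$ the two recipes coincide. Hence $i$ is compatible with the cyclotomic structures.

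Fix a prime $p$. By a \emph{tower} we mean a sequence of $G$-spectra $Z_n$, $n\geq0$, with commuting maps $\sR,\sF\colon Z_n\to Z_{n-1}$. The point-set fixed points $E^{C_{p^n}}$ form a tower, with $\sF$ the inclusion and $\sR$ induced by \eqref{cyc} for $r=p$.

\subsection{Derived fixed points}

Take the complete universe $\mathcal{U}=\bigoplus_{m\geq0}\C(m)^\infty$, and let $f\colon\mathcal{U}\to\rho_p^*\mathcal{U}^{C_p}$ be the isomorphism that carries each copy of $\C(m)$ to the corresponding copy of $\C(pm)$. For any orthogonal $O(2)$-spectrum $E$ define a $G$-spectrum
\[ (\sT_nE)(V)=\hocolim_{W\subset\mathcal{U}}\Map\big(S^W,E(W\oplus V)\big)^{C_{p^n}}. \]
Here $\T$ acts trivially on $V$, and $W$ runs over the directed poset of finite dimensional subrepresentations. By the definition of homotopy groups, $\pi_*^L(\sT_nE)=\pi_*^{C_{p^n}L}(E)$ for $L\leq G$, and the inclusion $E^{C_{p^n}}\to\sT_nE$ of the vertex $W=0$ induces $\theta$. So $\sT_n$ is the derived fixed point functor, and we take $\sH_n=\sT_n(\ER_+\wedge X)$.

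Let $\sF\colon\sT_nE\to\sT_{n-1}E$ be the inclusion. Given the maps \eqref{cyc}, define $\sR$ as follows: restrict a map $S^W\to E(W\oplus V)$ to $C_p$-fixed points, apply \eqref{cyc}, and use $f$ to identify $\rho_p^*W^{C_p}$ with the subrepresentation $f^{-1}(W)$. This makes $\sT_\bullet E$ a tower, naturally in $E$, and $E^{C_{p^\bullet}}\to\sT_\bullet E$ is a map of towers.

\subsection{The section}

Write $\Delta$ also for the map $Y\cong Y^{C_p}\subset Y$. Both $f$ and $\Delta$ commute with $\omega$ and turn the action of $z^p$ into the action of $z$, for $z\in\T$. We may therefore define $\sS\colon\sT_{n-1}X\to\sT_nX$ by sending $g\colon S^W\to S^W\wedge S^V\wedge Y_+$ to
\[ (f\wedge\id\wedge\Delta_+)\circ g\circ f^{-1}\colon S^{fW}\to S^{fW}\wedge S^V\wedge Y_+. \]
Let $c\colon\sH_n\to\sT_nX$ collapse $\ER$. For $n\geq1$ the following identities hold on the nose:
\begin{equation}\label{relations}
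\sR\sS=\id\ \text{ on }\sT_{n-1}X,\qquad \sF\sS=\sS\sF\ \text{ on }\sT_nX,\qquad \sF c=c\sF\ \text{ and }\ \sR c=*\ \text{ on }\sH_n.
\end{equation}
The last one holds because $\ER$ has no $C_p$-fixed points. The others are visible from the formulas. On $\sT_0X$, the map $\sF\sS$ restricts to $\Delta$ along the $\pi_*$-isomorphism $X\to\sT_0X$.

\begin{lemma}\label{split}
For $n\geq1$ the map $(\sS,c)\colon\sT_{n-1}X\vee\sH_n\to\sT_nX$ is a $\pi_*$-isomorphism.
\end{lemma}

\begin{proof}
Let $A$ be the mapping cone of $(\ER\times Y)_+\to Y_+$. Then $\sH_n\to\sT_nX\to\sT_n\Sigma^\infty A$ is a cofiber sequence. Since $A^{C_p}=Y_+^{C_p}$, the map $\sR$ factors through a restriction map $\sT_n\Sigma^\infty A\to\sT_{n-1}X$. As $\sR\sS=\id$, it suffices to show that this map is a $\pi_*$-isomorphism.

Let $K$ be $C_{p^n}$ or $D_{p^n}$, and put $W'=W\oplus V$. A $K$-cell of $S^{W'}$ outside the $C_p$-fixed points has an isotropy group $L$ that is trivial or generated by a reflection. For such $L$ the space $\ER^L$ is contractible, and hence so is $(S^{W'}\wedge A)^L$. Therefore the restriction
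\[ \Map(S^{W'},S^{W'}\wedge A)^K\to\Map\big((S^{W'})^{C_p},(S^{W'})^{C_p}\wedge Y_+^{C_p}\big)^K \]
is a weak equivalence. Now pass to the colimit of homotopy groups over $W$ and $V$.
\end{proof}

\section{Real topological cyclic homology}

For a tower $Z$, put $\TRR(Z)=\holim_{\sR}Z_n$. The maps $\sF$ induce a self-map $\varphi$ of $\TRR(Z)$, and $\TCR(Z)$ is the homotopy equalizer of $\varphi$ and the identity. Both constructions preserve degreewise $\pi_*$-isomorphisms of towers. Applied to $\THR^{C_{p^\bullet}}$, they define $\TRR(\Sph[\Gamma];p)$ and $\TCR(\Sph[\Gamma];p)$.

\begin{prop}\label{square}
There is an equivalence $\TRR(\sT_\bullet X)\simeq X\times\prod_{n\geq1}\sH_n$. Its two projections induce a homotopy cartesian square of $G$-spectra
\[
\begin{tikzcd}[column sep=large]
\TCR(\sT_\bullet X)\ar[r,"P"]\ar[d] & \holim_{n\geq1}\sH_n\ar[d,"-\tau"]\\
X\ar[r,"\Delta-\id"] & X.
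\end{tikzcd}
\]
\end{prop}

\begin{proof}
Make $Z_n=\sT_0X\vee\sH_1\vee\dots\vee\sH_n$ into a tower as follows. The map $\sR$ collapses $\sH_n$. The map $\sF$ is given on the summands by
\[ \sF\sS\colon\sT_0X\to\sT_0X,\qquad c\sF\colon\sH_1\to\sT_0X,\qquad \sF\colon\sH_k\to\sH_{k-1}\quad(k\geq2). \]
By \eqref{relations}, the maps $(\sS^n,\sS^{n-1}c,\dots,\sS c,c)\colon Z_n\to\sT_nX$ form a map of towers. They are $\pi_*$-isomorphisms by Lemma \ref{split} and induction.

Finite wedges are products and the maps $\sR$ are the projections. So $\TRR(Z)\simeq X\times\Pi$, where $\Pi=\prod_{n\geq1}\sH_n$, and
\[ \varphi-\id=\begin{pmatrix}\Delta-\id & c\sF\,\mathrm{pr}_1\\ 0 & d\end{pmatrix},\qquad d(x_1,x_2,\dots)=(\sF x_2-x_1,\,\sF x_3-x_2,\,\dots). \]
Take the homotopy fiber of the second row first. It is $X\times\holim_{n\geq1}\sH_n$, and the first row restricts to the map $(\Delta-\id,\tau)$ from this product to $X$. The homotopy fiber of the latter is the homotopy pullback of $\Delta-\id$ and $-\tau$.
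\end{proof}

\section{Spherical group rings}

\begin{proof}[Proof of Theorem \ref{A}]
Compatibility with the cyclotomic structures was checked in Section 2. After conjugation we may assume $K\leq D_r$ for some $r$. Apply Lemma \ref{approx} with $F=F_k$ and $A=\Gamma^{F_k}_+$, and compare the spectral sequences of Lemma \ref{realization}. We find that both maps
\begin{equation}\label{both}
\pi_*^K(X)\xrightarrow{\ i\ }\pi_*^K(\THR)\xleftarrow{\ \theta\ }\pi_*^{K/N}(\THR^N)
\end{equation}
are isomorphisms, for every normal subgroup $N$ of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{both}, the maps of towers
\[ \THR^{C_{p^\bullet}}\longrightarrow\sT_\bullet\THR\xleftarrow{\ i\ }\sT_\bullet X \]
are degreewise $\pi_*$-isomorphisms of $G$-spectra. So Proposition \ref{square} applies to $\Sph[\Gamma]$. Pulling back the triangle of $\Delta-\id$ along $-\tau$ gives the stated triangle. Its first map is induced by the inclusion of the factor $X$.
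\end{proof}

We turn to the homotopy limit. From here on all fixed points are derived. The half-turn $-1\in\T$ is central in $O(2)$, so the group $C_2$ that it generates acts on $Y^G$. By \ref{adams}, the circle transfer is the inclusion of fixed points
\[ \mathrm{trf}\colon\Sigma^{1,1}\Sigma^\infty(\ER\times_\T Y)_+\simeq(\ER_+\wedge X)^\T\longrightarrow\holim_{n\geq1}\sH_n. \]
The cofiber sequence used in the next proof is familiar from the non-equivariant case; compare \cite[\S II.4]{NS}. The role of the half-turn is prominent in \cite{DMP}.

\begin{theorem}\label{transfer}
The map $\mathrm{trf}$ is an equivalence of $G$-spectra after $p$-completion if and only if $p=2$ or the half-turn acts trivially on $H_*(Y^G;\mathbb{F}_p)$.
\end{theorem}

\begin{proof}
Put $L_n=\C(p^n)$, so that $S(L_n)=O(2)/D_{p^n}$. The cofiber sequences
\[ S(L_n)_+\to S^0\to S^{L_n} \]
are linked by the $p$-th power maps of the unit circles. Map them into $\ER_+\wedge X$ and take $\T$-fixed points. This shows that the fiber of $\mathrm{trf}$, reduced modulo $p$, is $\holim M_n$, where
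\[ M_n=(\ER_+\wedge A_n)^\T,\qquad A_n=S^{-L_n}\wedge X/p. \]
We must decide when this limit vanishes. By \ref{adams}, $M_n$ has underlying spectrum $\Sigma(A_n)_{h\T}$ and geometric fixed points $\Phi^GM_n\simeq(\Phi^GA_n)_{hC_2}$.

Call an inverse sequence of spectra \emph{negligible} if it is uniformly bounded below and its homotopy groups are pro-zero in each degree. Such a sequence has trivial homotopy limit, by the Milnor sequence. Its homotopy orbits under a compatible group action are again negligible, because the homotopy orbit spectral sequence has finitely many terms in each degree.

On underlying spectra, $A_n\to A_{n-1}$ is multiplication by $p$ on $\Sigma^{-2}X/p$, and $p^2$ is null there. So the underlying spectra of the $M_n$ are negligible, and so are the $(M_n)_{hG}$. The cofiber sequences $(M_n)_{hG}\to M_n^G\to\Phi^GM_n$ now show that $\holim M_n$ vanishes if and only if $\holim\Phi^GM_n$ does.

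We have $\Phi^GA_n=S^{-L_n^G}\wedge\Sigma^\infty Y^G_+/p$. The transition map is dual to the suspension of the $p$-th power map of $S(L_n)^G=\{\pm1\}$. For $p=2$ it is null, so the $\Phi^GM_n$ are negligible. For odd $p$ it is an equivalence, so the limit is $(\Phi^GA_0)_{hC_2}$. This spectrum is bounded below with $p$-power torsion homotopy groups, so it vanishes exactly when its $\mathbb{F}_p$-homology does. That homology is the coinvariants of $C_2$ on $H_*(\Phi^GA_0;\mathbb{F}_p)$. The half-turn has degree $-1$ on $S^{L_0^G}$, so the coinvariants consist of two shifted copies of the $(-1)$-eigenspace in $H_*(Y^G;\mathbb{F}_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For the trivial group, $Y$ is a point and $\Delta-\id=0$. The square of Proposition \ref{square} therefore splits $\TCR(\Sph;p)$ as the wedge of $\Sph$ and the homotopy fiber of $\tau$. By Theorem \ref{transfer}, after $p$-completion we may replace $\tau$ by $\tau\circ\mathrm{trf}$. This is the circle transfer of $\ER/\T=\mathbb{P}^\infty(\C)$.
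\end{proof}

\begin{remark}
Let $\Gamma$ have order two. In the subdivision \ref{subdivision} with $r=1$, the vertices of $Y^G$ are the pairs $(x,y)\in\Gamma^{\{1,-1\}}$, and its edges only conjugate $x$ and $y$. So $\pi_0Y^G=\Gamma\times\Gamma$, and the half-turn exchanges the factors. Thus $\mathrm{trf}$ is not a $p$-adic equivalence for any odd $p$, contrary to \cite[Theorem 4.4]{H}. The proof given there treats a stable map dual to $z\mapsto z^p$ as the integer $p$, but for odd $p$ that map has degree one on $G$-fixed points.
\end{remark}

\appendix

\section{Equivariant homotopy theory}

We state the standard facts used above. In the first two, $K$ is a finite group.

\begin{fact}\label{stable}
\emph{Homotopy groups} \cite[III.3]{MM}. The homotopy groups of orthogonal $K$-spectra are invariant under level equivalences, take mapping cone sequences to long exact sequences, and commute with directed homotopy colimits. They can be computed along any cofinal sequence of representations. Thus, if $U$ contains the regular representation, $W$ is any representation and $B$ is a well-pointed $K$-space, then
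\[ \tel_k\Map(S^{U^k},S^{U^k}\wedge B)\to\tel_k\Map(S^{W\oplus U^k},S^{W\oplus U^k}\wedge B) \]
is a weak $K$-equivalence. The left side, applied levelwise to a suspension spectrum, gives a $\pi_*$-isomorphic $\Omega$-spectrum.
\end{fact}

\begin{fact}\label{hocolim}
\emph{Homotopy colimits} \cite[XII]{BK}. Homotopy colimits of well-pointed spaces preserve objectwise weak equivalences. If $K$ acts compatibly on a category $J$ and on a diagram $D$, then $(\hocolim_JD)^K=\hocolim_{J^K}D^K$. A natural transformation $\id\Rightarrow s$ of endofunctors of $J$ gives a homotopy from the identity to the composite
\[ \hocolim_JD\to\hocolim_JD\circ s\to\hocolim_JD. \]
This is the usual prism homotopy, so it is natural in $D$, and it is equivariant when the data are.
\end{fact}

\begin{fact}\label{subdivision}
\emph{Realization} (\cite[\S1]{BHM}; for the dihedral form see \cite[\S1.2]{DMP}). The realization of a dihedral space $Z$ is naturally $D_r$-homeomorphic to that of the simplicial $D_r$-space $\mathrm{sd}_e\mathrm{sd}_rZ$. Its space of $k$-simplices is $Z[F_k]$, where $F_k$ is the set of $2r(k+1)$-th roots of unity, and each degeneracy inserts one free $D_r$-orbit of points. If the degeneracies of a simplicial space are closed cofibrations, then the map from its fat realization to its realization is a homotopy equivalence \cite[Proposition A.1]{Se}. Both realizations commute with the fixed points of a finite group.
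\end{fact}

\begin{fact}\label{adams}
\emph{The Adams isomorphism} \cite[II.2.8, II.7.1]{LMS}. For an $O(2)$-spectrum $A$, the $\T$-free spectrum $\ER_+\wedge A$ comes from the universe $\mathcal{U}^\T$, and there is a natural equivalence of $G$-spectra
\[ \Sigma^{1,1}(\ER_+\wedge A)/\T\simeq(\ER_+\wedge A)^\T \]
under which inclusions of fixed points become transfers. The underlying spectrum of the left side is $\Sigma A_{h\T}$, and its geometric fixed points are $(\Phi^GA)_{hC_2}$. For the latter, note that $(Z/\T)^G=Z^G/C_2$ for every $\T$-free $O(2)$-complex $Z$, since all reflections are $\T$-conjugate to $\omega$ and the centralizer of $\omega$ in $\T$ is $C_2$. The space $\ER^G$ is a model for $EC_2$.
\end{fact}

\end{document}
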